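\documentclass[12pt,oneside,notitlepage]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar{\partial}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title[Convergence of Donaldson's algorithm]{A short proof of the convergence of Donaldson's algorithm for balanced metrics}
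\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{Se1}, Seyyedali proves that Donaldson's iteration on a polarized manifold converges whenever a balanced metric exists, whatever the automorphism group, and he determines the optimal exponential rate. We give a short self-contained proof of this theorem. It follows a single number, the length of one step of the iteration, and it obtains convergence, the uniform estimate and the optimality of the rate from two estimates on this number. The proof also shows that the constant in the uniform estimate grows at most exponentially with the initial distance to the set of balanced metrics.
\end{abstract}
\maketitle
\pagestyle{plain} \pagenumbering{arabic}

\section{Introduction}

Balanced metrics give a differential geometric meaning to the Chow stability of a projective manifold. This correspondence is due to Zhang (\cite{Zh}, see also \cite{L}, \cite{PS}). In \cite{D2} and \cite{D3}, Donaldson proposes to compute balanced metrics by iterating an explicit map $T$. In \cite{S}, Sano shows that the iteration finds a balanced metric if there is one, under the hypothesis that the automorphisms form a discrete group modulo scalars. In \cite{Se1}, Seyyedali dispenses with this hypothesis and finds the exact rate of convergence. The purpose of this note is to give a simpler proof of his theorem.

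We first fix the notation. Let $L$ be a very ample line bundle over a compact connected complex $n$-manifold $X$, and let $N$ be the dimension of $W=H^0(X,L)$. Write $\M$ for the set of Hermitian inner products on $W$. The map $T=\Hilb\circ\FS:\M\to\M$ is composed of the following two operations.
\begin{itemize}
\item An element $H\in\M$ determines a positively curved metric $h=\FS(H)$ on $L$ by the condition that $\sum|s_i|_h^2=1$ for every $H$-orthonormal basis $s_1,\dots,s_N$.
\item A metric $h$ on $L$ with curvature $\omega_h=-\ddbar\log h>0$ determines the inner product
$$\Hilb(h)(s,t)=\frac NV\int_Xh(s,t)\,\frac{\omega_h^n}{n!},\qquad V=\int_X\frac{\omega_h^n}{n!}.$$
\end{itemize}
The volume $V$ is the same for all $h$. The fixed points of $T$ are called balanced, and $\B$ denotes the set of them. We use the complete Riemannian distance on $\M\cong GL(N,\C)/U(N)$, for which $\dist(H,H')^2$ is the sum of the squared logarithms of the eigenvalues of $H^{-1}H'$. For $H_0\in\M$, we always write $H_m=T^m(H_0)$. We prove the following.

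\begin{thm}\label{mainthm}
Assume that $\B\neq\emptyset$. There are constants $\rho_*\in(0,1)$ and $\kappa>0$, depending only on $(X,L)$, with the following properties.
\begin{enumerate}
\item Every sequence $H_m$ converges to some $H_\infty\in\B$. If $\dist(H_0,\B)\leq R$, then
$$\dist(H_m,H_\infty)\leq\kappa e^{\kappa R}\rho_*^m\qquad\textrm{for all } m\geq0.$$
\item If $T$ is not the identity, then $\rho_*$ is the largest eigenvalue of the derivative of $T$ on the normal space of $\B$ at any of its points. In this case there are points $H_0$, arbitrarily close to $\B$, such that
$$\dist(H_m,H_\infty)\geq\dist(H_m,\B)\geq c\,\rho_*^m\qquad\textrm{for all } m\geq0,$$
with $c=c(H_0)>0$. Hence no smaller rate is possible in $(1)$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{Se1}, with optimality in the strong form of \cite[Proposition 4.7]{Se1}. The only addition is the bound $\kappa e^{\kappa R}$, which replaces a constant $C(R)$ obtained there by compactness. In \cite{IP}, Ioos and Polterovich had earlier proved exponential convergence for high powers of a polarization with a constant scalar curvature metric and no continuous automorphisms other than scalars. In \cite{Se2}, Seyyedali treats vector bundles by means of the Thompson metric, but that method does not apply to $T$ (see \cite[Section 5.1]{Se1}).

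In \cite{Se1}, the quantity under study is the distance from $H_m$ to $\B$. The set $\B$ is shown to be totally geodesic, so that nonpositive curvature provides a projection onto it. Donaldson's functional $\Zt$ is shown to be invariant under automorphisms and proper modulo automorphisms, and a subsequence argument gives $\dist(H_m,\B)\to0$. The motion along $\B$ is then estimated separately, and the constant is made uniform by a covering argument. For optimality, $T$ is reduced in tubular coordinates to a map of the normal space, for which an invariant cone is constructed.

We avoid these steps by studying the step length $\delta_m=\dist(H_m,H_{m+1})$. Our first estimate is global:
\begin{equation}\label{eqglobal}
\sum_{m\geq0}\theta(\delta_m)\leq N\dist(H_0,\B),\qquad\textrm{where }\theta(t)=e^{-t}-1+t.
\end{equation}
It bounds all steps, and it bounds the time until a short step occurs. The second estimate is local. If $\delta_m$ is small, then there is a normal vector $w$ at a fixed balanced point such that
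\begin{equation}\label{eqlocalintro}
\delta_{m+j}=\norm{A^jw}+O_j(\delta_m^2)\qquad\textrm{for all } j\geq 0,
\end{equation}
where $A$ is the derivative of $T$ at that point. The cases $j=0,1$ give $\delta_{m+1}\leq\rho_*\delta_m+O(\delta_m^2)$, and part $(1)$ follows by summing a geometric series. For part $(2)$, we use \eqref{eqlocalintro} to find a linear combination of consecutive $\delta_m^2$ which is multiplied by $\rho_*^2$ at each step, up to a cubic error.

Several ingredients are known, although we prove all of them below. The convexity of $\Zt$ goes back to \cite{Zh} (see also \cite{PS} and \cite[Proposition 1]{D2}), and its decrease under $T$ to \cite{D2} and \cite{S}; a quantitative version is \cite[Lemma 2.4]{Se1}. The derivative of $T$ at a balanced point is computed in \cite[Corollary 4.9]{IP} and \cite[Theorem 4.2]{Se1}. Here these facts, and the existence of $\Zt$, all come from one computation (Lemma \ref{lemder}). It exhibits $T$ as an instance of the concave-convex procedure of \cite{YR}, which Weber and Sra study on positive matrices in \cite{WS}. From \cite{Se1} we take the use of automorphisms to work at a single balanced point, the convexity argument along normal rays (\cite[Lemma 4.1]{Se1}), and the convergent product that yields the exact rate. The normal form in Lemma \ref{lemnormal} is a weak version of Mostow's decomposition (\cite{Mo}). Bounding the distance to the solution set by the step length is the error bound method of Luo and Tseng (\cite{LT}). In \cite{QGGU}, the sharp rate of Sinkhorn's algorithm is likewise found by following a residual.

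The paper is organized as follows. Section $2$ contains the derivative of $T$ and the proof of \eqref{eqglobal}. In Section $3$, we prove \eqref{eqlocalintro}, and in Section $4$ we deduce Theorem \ref{mainthm}. Section $5$ checks our formula for the derivative on an example.

\section{The map $T$ and the functional $\widetilde{Z}$}

A basis $s_1,\dots,s_N$ of $W$ embeds $X$ in $\CP^{N-1}$. We write the homogeneous coordinates as a column $z$, and we identify $H\in\M$ with the positive matrix $[H(s_i,s_j)]$. Thus $\M$ is an open cone in the space $\Herm$ of Hermitian matrices, on which we use the inner product $\langle a,b\rangle=\tr(ab)$. Every element of $\M$ is $e^a$ for some $a\in\Herm$, and $\dist(I,e^a)=\norm{a}$. The definition of $T$ reads
\begin{equation}\label{eqT}
T(H)=\frac NV\int_X\frac{zz^*}{z^*H^{-1}z}\,\frac{\omega_H^n}{n!},\qquad\omega_H=\ddbar\log(z^*H^{-1}z).
\end{equation}
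In particular, $T$ is smooth and $\tr\big(H^{-1}T(H)\big)=N$. A change of basis replaces $z$, $H$ and $T(H)$ by $gz$, $gHg^*$ and $gT(H)g^*$, so any given point of $\M$ can be made equal to $I$. Define
$$v(H)=\log\big(H^{-1/2}\,T(H)\,H^{-1/2}\big),\qquad\delta(H)=\norm{v(H)}=\dist(H,T(H)).$$
The map $v$ is smooth, and $\tr e^{v(H)}=N$.

For $x\in X$, let $E_x\subseteq\C^N$ be the tangent space of the affine cone over $X$ at a point $z\neq0$ above $x$. It has dimension $n+1$ and contains $z$. Let $\Pi=\Pi_x$ be the orthogonal projection onto $E_x$, and put $\omega=\omega_I$ and $d\mu=\omega^n/n!$. In the next two lemmas the basis is arbitrary.

\begin{lem}\label{lemder}
The derivative $A:\Herm\to\Herm$ of $T$ at $I$ is given by
\begin{equation}\label{eqA}
\langle Aa,b\rangle=\frac NV\int_X\frac{(\Pi bz)^*(\Pi az)}{|z|^2}\,d\mu.
\end{equation}
It is self-adjoint and positive definite.
\end{lem}

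\begin{proof}
Put $\hat a=z^*az/|z|^2$. For $H=I+ta$, we have
$$z^*H^{-1}z=|z|^2\big(1-t\hat a+O(t^2)\big),\qquad\omega_H=\omega-t\ddbar\hat a+O(t^2).$$
Differentiating \eqref{eqT} and integrating by parts gives
$$\langle Aa,b\rangle=\frac NV\int_X\Big(\hat a\hat b\,\frac{\omega^n}{n!}+\sqrt{-1}\,\partial\hat b\wedge\bar\partial\hat a\wedge\frac{\omega^{n-1}}{(n-1)!}\Big).$$
We compare this integrand with that of \eqref{eqA} at a point $x$. After a unitary change of basis, $x=[e_1]$ and $E_x$ is spanned by $e_1,\dots,e_{n+1}$. The functions $\zeta_j=z_j/z_1$, $2\leq j\leq n+1$, are then coordinates on $X$ near $x$, and $z/z_1=e_1+\sum\zeta_je_j+O(|\zeta|^2)$. At $x$ we find $\hat a\hat b=b_{11}a_{11}$ and
$$\omega=\sqrt{-1}\sum d\zeta_j\wedge d\bar\zeta_j,\qquad\partial\hat b=\sum b_{1j}\,d\zeta_j,\qquad\bar\partial\hat a=\sum a_{j1}\,d\bar\zeta_j.$$
So the integrand is $\sum_{j=1}^{n+1}b_{1j}a_{j1}\,d\mu=(\Pi be_1)^*(\Pi ae_1)\,d\mu$, which proves \eqref{eqA}.

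Exchanging $a$ and $b$ conjugates the right side of \eqref{eqA}, and the left side is real. Hence $A$ is self-adjoint, and clearly $A\geq0$. If $\langle Aa,a\rangle=0$, then $z^*az=z^*\Pi az=0$ on $X$. Let $z(\zeta)$ be a local holomorphic lift of $X$. The function $z(\zeta')^*a\,z(\zeta)$ is holomorphic in $(\zeta,\bar\zeta')$ and vanishes for $\zeta'=\zeta$, so it vanishes identically. Since $X$ is connected and lies in no hyperplane, the vectors $z(\zeta)$ span $\C^N$. Therefore $a=0$.
\end{proof}

Consider the $1$-form $\alpha=\tr\big(T(K^{-1})\,dK\big)$ on the convex cone of positive matrices $K$. Its derivative at $K=I$ is the bilinear form $-\langle Aa,b\rangle$, which is symmetric and negative definite. A change of basis acts linearly on $K$, preserves $\alpha$, and can move any $K$ to $I$. Thus the derivative of $\alpha$ is symmetric and negative definite everywhere, and $\alpha=dF$ for a smooth concave function $F$. We set
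$$\Zt(H)=F(H^{-1})+\log\det H.$$
A change of basis only adds a constant to $\Zt$. Up to a constant and the factor $V/N$, this is the functional of \cite{D2}.

\begin{lem}\label{lemZ}
For $a\in\Herm$, the function $\phi_a(t)=\Zt(e^{ta})$ is convex, and
\begin{align}
\phi_a'(t)&=\big\langle a,\,I-e^{v(e^{ta})}\big\rangle,\label{eqfirst}\\
\phi_a''(0)&=\tr\big(a^2T(I)\big)-\langle Aa,a\rangle=\frac NV\int_X\frac{|az-\Pi az|^2}{|z|^2}\,d\mu.\label{eqsecond}
\end{align}
Moreover, $\Zt(H)-\Zt(T(H))\geq\theta(\delta(H))$ for every $H\in\M$.
\end{lem}

\begin{proof}
Since $dF=\alpha$, we have $\phi_a'(t)=\tr a-\tr\big(ae^{-ta}T(e^{ta})\big)$, which is \eqref{eqfirst}. Differentiating again and using \eqref{eqT} and \eqref{eqA}, we obtain \eqref{eqsecond}. The change of basis $g=e^{-t_0a/2}$ turns $e^{(t_0+t)a}$ into $e^{ta}$, so $\phi_a''(t_0)\geq0$ for every $t_0$.

For the last claim, the concavity of $F$ gives
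$$F\big(T(H)^{-1}\big)-F(H^{-1})\leq\tr\Big(T(H)\big(T(H)^{-1}-H^{-1}\big)\Big)=0.$$
Let $v_1,\dots,v_N$ be the eigenvalues of $v(H)$ and let $\delta=\delta(H)$. Then $\sum e^{v_i}=N$, $\sum v_i^2=\delta^2$ and $v_i\geq-\delta$. Hence
\begin{align*}
\Zt(H)-\Zt(T(H))&\geq-\sum v_i=\sum(e^{v_i}-1-v_i)\\
&=\sum v_i^2\int_0^1(1-s)e^{sv_i}\,ds\\
&\geq\delta^2\int_0^1(1-s)e^{-s\delta}\,ds=\theta(\delta).\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{corglobal}
If $\B\neq\emptyset$, then \eqref{eqglobal} holds for every $H_0\in\M$.
\end{cor}

\begin{proof}
Let $B\in\B$. Choose the basis so that $B=I$, and write $H_0=e^a$. Every $\phi_b$ is convex with $\phi_b'(0)=0$, so $B$ minimizes $\Zt$. A positive matrix $M$ of trace $N$ satisfies $\norm{I-M}^2=\tr(M^2)-N\leq N^2$, so $\phi_a'\leq N\norm{a}$ by \eqref{eqfirst}. Summing the last inequality of Lemma \ref{lemZ} along the sequence $H_m$, we get
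$$\sum_{m\geq0}\theta(\delta_m)\leq\Zt(H_0)-\Zt(B)\leq N\norm{a}=N\dist(H_0,B).$$
Now take the infimum over $B$.
\end{proof}

\section{The step length near the set of balanced metrics}

From now on $\B\neq\emptyset$, and we fix a basis in which $T(I)=I$. Constants depend only on $(X,L)$ and this basis, unless indicated otherwise. Let $G$ be the closed subgroup of those $g\in GL(N,\C)$ which map $X$ onto itself. A change of variables in \eqref{eqT} shows that $T(gHg^*)=gT(H)g^*$ for $g\in G$. Since $H\mapsto gHg^*$ is an isometry, all the functions $\delta\circ T^j$ are $G$-invariant.

By \eqref{eqsecond}, we now have $\phi_a''(0)=\langle(1-A)a,a\rangle\geq0$, so the eigenvalues of $A$ lie in $(0,1]$. Put
$$\pp=\ker(1-A),\qquad\Nor=\pp^\perp.$$
If $a\in\pp$, then \eqref{eqsecond} shows that the vector field $z\mapsto az$ is tangent to the cone over $X$. Therefore $e^{ta}\in G$ for all $t\in\R$, and $e^a=e^{a/2}Ie^{a/2}$ is balanced. In particular, if $\Nor=0$, then $T$ is the identity and Theorem \ref{mainthm} is trivial. We assume that $\Nor\neq0$, and we let $\rho_*\in(0,1)$ be the largest eigenvalue of $A$ on $\Nor$.

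\begin{lem}\label{lemnormal}
There are $\eps_0\in(0,1]$ and $C_0>0$ with the following property. If $\delta(H)\leq\eps_0$, then $gHg^*=e^y$ for some $g\in G$ and $y\in\Nor$ with
$$\norm{y}=\dist(H,\B)\leq C_0\,\delta(H).$$
Moreover, $\B=\set{gg^*\mid g\in G}$.
\end{lem}

\begin{proof}
A bound on $\norm{\log(gHg^*)}$ bounds both $g$ and $g^{-1}$, so this function of $g$ attains its minimum on $G$. Write $gHg^*=e^y$ at a minimum point. For $a\in\pp$, we have $e^{ta}g\in G$, and therefore
$$0=\frac{d}{dt}\Big|_{t=0}\tr\Big(\big(\log(e^{ta}e^ye^{ta})\big)^2\Big)=2\tr\big(ye^{-y}(ae^y+e^ya)\big)=4\langle a,y\rangle.$$
Thus $y\in\Nor$.

For unit vectors $u\in\Nor$, we have $\phi_u'(0)=0$ and $\phi_u''(0)\geq1-\rho_*$. Put $\gamma=(1-\rho_*)/2$. By continuity, there is $r>0$ such that $\phi_u''\geq\gamma$ on $[0,r]$ for all such $u$. By convexity, $\phi_u'(t)\geq\gamma\min(t,r)$ for all $t\geq0$. Writing $y=tu$ with $t=\norm{y}$ and using \eqref{eqfirst}, we obtain
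$$\gamma\min(\norm{y},r)\leq\big\Vert I-e^{v(e^y)}\big\Vert\leq e^{\delta(e^y)}-1=e^{\delta(H)}-1.$$
Choose $\eps_0\leq1$ with $2\eps_0<\gamma r$. For $\delta(H)\leq\eps_0$, the right side is at most $2\delta(H)<\gamma r$, so $\norm{y}\leq2\delta(H)/\gamma$.

If $H\in\B$, this forces $y=0$. Hence $\B$ is the $G$-orbit of $I$. Finally, $\norm{\log(gHg^*)}$ is the distance from $H$ to the point $g^{-1}(g^{-1})^*$ of this orbit, so its minimum $\norm{y}$ equals $\dist(H,\B)$.
\end{proof}

The lemma also identifies $\rho_*$. As an orbit of a proper action, $\B$ is a submanifold. Its tangent space at $I$ contains $\pp$ because $e^{\pp}\subseteq\B$, and is contained in $\pp$ because $T$ fixes $\B$ pointwise. So $\Nor$ is the normal space of $\B$ at $I$. Since $G$ acts transitively on $\B$ by isometries commuting with $T$, the number $\rho_*$ is the one described in Theorem \ref{mainthm}(2) and depends only on $(X,L)$.

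\begin{prop}\label{proplocal}
If $\delta(H)\leq\eps_0$, then there is $w\in\Nor$ such that
\begin{equation}\label{eqlocal}
\delta\big(T^j(H)\big)=\norm{A^jw}+O_j\big(\delta(H)^2\big)\qquad\textrm{for all } j\geq0.
\end{equation}
Moreover, $\delta(H)=O(\dist(H,\B))$ for such $H$.
\end{prop}

\begin{proof}
The map $v$ vanishes at $I$ and has derivative $A-1$ there. Taylor's formula for the smooth map $y\mapsto v(T^j(e^y))$ therefore gives
\begin{equation}\label{eqtaylor}
\delta\big(T^j(e^y)\big)=\norm{A^j(1-A)y}+O_j\big(\norm{y}^2\big)\qquad\textrm{for }\norm{y}\leq C_0.
\end{equation}
Take $y$ from Lemma \ref{lemnormal} and put $w=(1-A)y$. By $G$-invariance, $\delta(T^j(H))=\delta(T^j(e^y))$, and both claims follow.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

Recall that $\delta_m=\delta(H_m)$. The first two steps prove part $(1)$, and the third proves the lower bound in part $(2)$.

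\medskip
\noindent{\bf STEP I (Decay after a short step):}
We have $\norm{Aw}\leq\rho_*\norm{w}$ for $w\in\Nor$. So \eqref{eqlocal} with $j=0,1$ gives a constant $C_1$ such that
$$\delta(T(H))\leq\rho_*\,\delta(H)\big(1+C_1\delta(H)\big)\qquad\textrm{whenever }\delta(H)\leq\eps_0.$$
Fix $\eps\in(0,\eps_0/2]$ so small that $\prod_{i\geq0}(1+2C_1\eps\rho_*^i)\leq2$. We claim that
\begin{equation}\label{eqdecay}
\delta_0\leq\eps\quad\Longrightarrow\quad\delta_m\leq2\delta_0\rho_*^m\quad\textrm{for all } m\geq0.
\end{equation}
Indeed, if the bound holds for all indices $i<m$, then $\delta_i\leq2\eps\rho_*^i\leq\eps_0$ for these indices, and $\delta_m\leq\delta_0\rho_*^m\prod_{i<m}(1+C_1\delta_i)\leq2\delta_0\rho_*^m$.

\medskip
\noindent{\bf STEP II (The uniform estimate):}
Let $\dist(H_0,\B)\leq R$. The function $\theta$ is increasing on $[0,\infty)$, with $\theta(0)=0$ and $\theta(t)\geq t-1$. By Corollary \ref{corglobal}, every $\delta_m$ is at most $NR+1$, and $\delta_{m_0}\leq\eps$ for some $m_0\leq NR/\theta(\eps)$. We use the first fact for $m<m_0$, and we apply \eqref{eqdecay} to the sequence starting at $H_{m_0}$ for $m\geq m_0$. This gives
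$$\delta_m\leq(NR+1)\,\rho_*^{m-m_0}\qquad\textrm{for all } m\geq0.$$
Hence $H_m$ is a Cauchy sequence. Its limit $H_\infty$ is fixed by the continuous map $T$, and
$$\dist(H_m,H_\infty)\leq\sum_{i\geq m}\delta_i\leq\frac{NR+1}{1-\rho_*}\,\rho_*^{-NR/\theta(\eps)}\,\rho_*^m.$$
This proves part $(1)$.

\medskip
\noindent{\bf STEP III (Optimality):}
Choose a real polynomial $p(s)=\sum_{j=0}^kc_js^j$ with $p(\rho_*^2)=1$ and $p(\lambda^2)=0$ for all other eigenvalues $\lambda$ of $A$ on $\Nor$. Then $A^2p(A^2)=\rho_*^2\,p(A^2)$ on $\Nor$. Define
$$S(H)=\sum_{j=0}^kc_j\,\delta\big(T^j(H)\big)^2.$$
Suppose that $\delta(H)\leq\eps_0$. The vector $w$ in \eqref{eqlocal} has norm $O(\delta(H))$, by the case $j=0$. Squaring \eqref{eqlocal} for $0\leq j\leq k+1$, we find
\begin{align*}
S(H)&=\langle p(A^2)w,w\rangle+O\big(\delta(H)^3\big),\\
S(T(H))&=\langle A^2p(A^2)w,w\rangle+O\big(\delta(H)^3\big).
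\end{align*}
Consequently,
\begin{equation}\label{eqS}
S(H)=O\big(\delta(H)^2\big),\qquad S(T(H))=\rho_*^2\,S(H)+O\big(\delta(H)^3\big).
\end{equation}

Now let $H_0=e^{tu}$, where $u\in\Nor$ is a unit vector with $Au=\rho_*u$ and $t>0$ is small. Then $\dist(H_0,\B)\leq t$. By \eqref{eqtaylor}, we have $\delta_j=(1-\rho_*)\rho_*^jt+O(t^2)$ for $j\leq k$, and so $S(H_0)=(1-\rho_*)^2t^2+O(t^3)$. By \eqref{eqdecay}, we have $\delta_i\leq2t\rho_*^i\leq\eps_0$ for all $i$. Thus \eqref{eqS} applies at every $H_i$ and gives
$$\rho_*^{-2m}S(H_m)=S(H_0)+\sum_{i<m}\rho_*^{-2i-2}\,O\big(t^3\rho_*^{3i}\big)=(1-\rho_*)^2t^2+O(t^3),$$
uniformly in $m$. For small $t$, the right side is at least $\frac12(1-\rho_*)^2t^2$. On the other hand, $S(H_m)=O(\delta_m^2)=O\big(\dist(H_m,\B)^2\big)$ by \eqref{eqS} and Proposition \ref{proplocal}. Hence there is $c_*>0$ such that
$$\dist(H_m,H_\infty)\geq\dist(H_m,\B)\geq c_*\,t\,\rho_*^m\qquad\textrm{for all } m\geq0.$$
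This completes the proof of Theorem \ref{mainthm}.\qed

\section{An example}

This section is not needed for the proof. Summing \eqref{eqA} over an orthonormal basis of $\Herm$ and using that $\Pi$ has rank $n+1$, we get
$$\tr A=N(n+1)$$
for every $(X,L)$. This identity determines the rate for $(\CP^n,\mathcal{O}(2))$, where $N=(n+1)(n+2)/2$. By Schur's lemma and the identity $\tr(H^{-1}T(H))=N$, a $U(n+1)$-invariant inner product on $W$ is balanced. The complexification of $\Herm$ is a sum of three inequivalent irreducible representations of $U(n+1)$, and $A$ is a scalar on each. Two of them, of total dimension $(n+1)^2$, come from automorphisms, so $A=1$ on these. The third eigenvalue is therefore
$$\rho_*=\frac{N(n+1)-(n+1)^2}{N^2-(n+1)^2}=\frac{2}{n+4},$$
in agreement with the case $d=2$ of \cite[Theorem 5.3]{Se1}.

\end{document}
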